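\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\git}{/\!\!/}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fc}{\mathfrak{c}}
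\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A symplectic quotient that is an orbifold is polar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any compact Lie group and $V$ any unitary $K$-module. We show that
the symplectic quotient of $V$ is diffeomorphic to an orbifold near the origin
if and only if $V$ is polar and the algebra of regular functions on the
quotient is normal. The quotient is then graded regularly symplectomorphic to a
Cartan subspace modulo its Weyl group. The normality condition can be omitted
for all modules of tori and of simple groups, for $1$-large modules, and for
cotangent lifts. As an application, the reduction at zero of the cotangent
bundle of a Riemannian $K$-manifold $Q$ is an orbifold exactly when $Q/K$ is a
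Riemannian orbifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}

The symplectic quotient $M_0$ of a unitary module $V$ of a compact Lie group
$K$ is sometimes an orbifold even though $K$ has positive dimension. Herbig,
Schwarz and Seaton \cite{HSS} asked when this happens. They excluded a
symplectomorphism to a linear symplectic orbifold when $K$ is connected and $V$
is $2$-principal and stable, and a regular symplectomorphism when $V$ is
$2$-large. They also settled the circle up to regular diffeomorphism and
$\SU_2$ up to graded regular symplectomorphism. Later work treats sums of
standard modules of $\operatorname{O}_n$ and $\SO_n$ up to graded regular
symplectomorphism \cite{CHS}, and tori up to regular isomorphism \cite{HSStori}.
In this paper we give a necessary and sufficient condition. It applies to every
$K$ and $V$, and to arbitrary diffeomorphisms.

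Let $G=K_\C$, let $K^0$ and $G^0$ be the identity components, let $M\subset V$
be the zero fiber of the moment map, and let $\R[M_0]$ be the algebra of regular
functions on $M_0=M/K$. The condition involves the \emph{polar} modules of Dadok
and Kac \cite{DK}. As we will see, $V$ is polar exactly when $M$ contains a
complex linear subspace $\fc$ of dimension $\dim V\git G$. Such a \emph{Cartan
subspace} comes with a finite \emph{Weyl group} $\Gamma$. The remaining terms
are defined in Sections \ref{sec:Background} and \ref{sec:Polar}.

\begin{theorem}
\label{thrm:Main}
Let $K$ be a compact Lie group and $V$ a unitary $K$-module. The following are
equivalent.
\begin{enumerate}[\rm (i)]
\item Some neighborhood of the origin in $M_0$ is diffeomorphic to an open
subset of a linear orbifold.
\item $M_0$ is graded regularly symplectomorphic to a linear symplectic
orbifold.
\item $V$ is polar and $\R[M_0]$ is normal.
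\end{enumerate}
When they hold, the orbifold in {\rm (ii)} can be taken to be $\fc/\Gamma$.
\end{theorem}

In (i), the orbifold need not be symplectic, and the diffeomorphism need not
respect brackets, gradings or regular functions. Hence the notions of
equivalence considered in \cite{HSS} all give the same answer. In particular,
the lists in \cite[Theorem 1.6]{HSS} and \cite[Theorem 4.3]{CHS} remain complete
for local diffeomorphisms at the origin. Theorems 1.1 and 1.3 of \cite{HSS} are
both contained in the next statement.

\begin{corollary}
\label{cor:2Principal}
Suppose that $M_0$ is diffeomorphic to an orbifold near the origin. Then
$\C[V]^{G^0}$ is a polynomial algebra. If moreover $V$ is $2$-principal, then
$K^0$ acts trivially on $M$, and if $V$ is also stable, then $K^0$ acts
trivially on $V$.
\end{corollary}

The symplectic slice theorem \cite{SL} identifies the reduced space of a
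Hamiltonian manifold, near each point, with the symplectic quotient of a slice.
So Theorem \ref{thrm:Main} immediately gives the following.

\begin{corollary}
\label{cor:Manifold}
Let $x$ be a zero of the moment map of a Hamiltonian $K$-manifold, with
symplectic slice $(W,K_x)$. Near the image of $x$, the reduced space is
diffeomorphic to an orbifold if and only if it is symplectomorphic to a
symplectic orbifold, and this happens if and only if $(W,K_x)$ satisfies
condition {\rm (iii)} of Theorem \ref{thrm:Main}.
\end{corollary}

We deduce Theorem \ref{thrm:Main} from a characterization of polar modules in
which normality plays no role. Its last condition parallels a theorem of Lytchak
and Thorbergsson \cite{LT} on Riemannian orbit spaces.

\begin{theorem}
\label{thrm:Polar}
For a unitary $K$-module $V$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $V$ is polar.
\item The normalization of $\Spec(\R[M_0]\otimes_\R\C)$ has a finite quotient
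singularity, or a smooth point, at its vertex.
\item The reduced K\"ahler metric on the principal stratum of $M_0$ has bounded
curvature near the origin.
\end{enumerate}
\end{theorem}

The passage from a polar module to an orbifold has been studied before. It
appears in \cite[Section 5]{HSS} for $\SU_2$ and in the work of Chen and Ou
\cite{ChenOu} on cotangent bundles. Bulois, Lehn, Lehn and Terpereau \cite{BLLT}
conjectured that the reduced complex symplectic quotient of a visible polar
module is $(\fc\oplus\fc^*)/\Gamma$, and proved this for stable locally free
modules. The principal new point here is the converse direction. We do not know
whether $\R[M_0]$ is normal for \emph{every} polar module; for visible modules
this is one half of the conjecture of \cite{BLLT}. We can remove the normality
condition in the following cases, which include all the groups and modules
excluded or classified by the $2$-large, circle and $\SU_2$ theorems of
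\cite{HSS}.

\begin{theorem}
\label{thrm:Normal}
Assume one of the following:
\begin{enumerate}[\rm (a)]
\item $\dim V\git G\leq 1$;
\item $K^0$ is a torus;
\item $V$ is $1$-large;
\item $V$ is the complexification of a real $K^0$-module;
\item the Lie algebra of $K$ is simple.
\end{enumerate}
Then the conditions of Theorem \ref{thrm:Main} hold if and only if $V$ is polar.
\end{theorem}

In cases (a), (c) and (d), normality rests on \cite{BLLT} and on theorems of
Joseph, Tevelev and Dadok. Case (e) uses the tables of coregular modules. For an
irreducible module of a connected simple group, the criterion is simply that
$\C[V]^G$ be a polynomial algebra. Case (d) has a global form.

\begin{corollary}
\label{cor:Cotangent}
Let $K$ act isometrically on a complete Riemannian manifold $Q$. The reduction
of $T^*Q$ at zero is locally diffeomorphic to an orbifold if and only if $Q/K$
is a Riemannian orbifold. In that case it is a symplectic orbifold.
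\end{corollary}

The paper is organized as follows. Section \ref{sec:Background} collects
notation and standard facts, and Section \ref{sec:Polar} describes the
symplectic quotient of a polar module. In Section \ref{sec:Converse} we prove
Theorems \ref{thrm:Polar} and \ref{thrm:Main} and Corollary
\ref{cor:2Principal}. Section \ref{sec:Normal} contains cases (a)--(d) of
Theorem \ref{thrm:Normal} and Corollary \ref{cor:Cotangent}. Simple groups are
treated in Section \ref{sec:Simple}.

\section{Background}
\label{sec:Background}

The Hermitian product $\langle\,,\rangle$ on $V$ is linear in its first
argument. The Lie algebra $\fg=\fk\otimes\C$ acts by a family of operators that
is closed under adjoints, and
\[
M=\{v\in V:\langle\xi v,v\rangle=0\text{ for all }\xi\in\fg\}.
\]
The Poisson algebras $\mathcal C^\infty(M_0)$ and $\R[M_0]$ consist of the
restrictions to $M$ of the $K$-invariant smooth functions and real polynomials
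on $V$, respectively. A \emph{linear orbifold} is a quotient $W/H$ of a real
module of a finite group, with smooth functions $\mathcal C^\infty(W)^H$. It is
a \emph{linear symplectic orbifold} if $W$ is unitary. A \emph{diffeomorphism}
is a homeomorphism identifying the smooth functions, and a
\emph{symplectomorphism} is one that also preserves the bracket. It is
\emph{graded regular} if it identifies the graded algebras of regular functions.
We use the theorem of Schwarz \cite{Schwarz75} that every smooth invariant of a
compact linear group is a smooth function of finitely many polynomial
invariants.

Put $R=\C[V]^G$ and $Z=\Spec R$. Let $\pi\colon V\to Z$ be the quotient map and
let $r=\dim Z$. By the Kempf--Ness theorem \cite{KN,Schwarz89}, each fiber of
$\pi$ meets $M$ in a single $K$-orbit. This orbit consists of the shortest
vectors of the fiber and lies in its closed $G$-orbit. The map $M_0\to Z$ is a
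homeomorphism, and $G_v=(K_v)_\C$ for $v\in M$.

For $v\in M$, decompose the slice $S_v=(\fg v)^\perp$ orthogonally as
\[
S_v=E_v\oplus U_v,\qquad E_v=(S_v)^{K_v}.
\]
We need the following consequences of the slice theorems \cite{Luna,SL}. We have
$\dim S_v\git G_v=r$. Call $v$ \emph{principal} if $\C[U_v]^{G_v}=\C$, that is,
if $\C[S_v]^{G_v}$ is generated by linear forms. The principal points have
conjugate isotropy groups and form a dense real analytic submanifold $M_\pr$ of
$M$, with tangent spaces $\fk v\oplus E_v$. Its image $Z_\pr$ is smooth,
connected and Zariski open, and $M_\pr\to Z_\pr$ is a submersion. For
$v\in M_\pr$, the differential $d\pi_v$ vanishes on $E_v^\perp$ and maps $E_v$
isomorphically onto the tangent space of $Z_\pr$. The \emph{reduced K\"ahler
metric} on $Z_\pr$ is the one that makes these isomorphisms isometric.

The module $V$ is \emph{stable} if its generic orbit is closed, and
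\emph{$2$-principal} if the complement of $\pi^{-1}(Z_\pr)$ has codimension at
least $2$. It is \emph{$1$-large} if the principal isotropy groups are finite
and $\{v:\dim G_v=\ell\}$ has codimension greater than $\ell$ for every
$\ell\geq1$. It is \emph{visible} if the null cone $\pi^{-1}(\pi(0))$ has
finitely many orbits.

Set $A=\R[M_0]\otimes_\R\C$ and $X=\Spec A$. The elements of $A$ are real
analytic on $Z_\pr$ and are determined by their values there, so $A$ is a
domain. It is normal if and only if $\R[M_0]$ is. Since $X$ is the Zariski
closure of the semialgebraic set $M_0$, it has dimension $2r$. As $M$ is stable
under complex scalars, $A$ is bigraded:
\[
A=\bigoplus_{p,q\geq0}A_{p,q},\qquad
f(tv)=t^p\,\bar t^{\,q}f(v)\quad\text{for }f\in A_{p,q},\ t\in\C.
\]
We have $\bigoplus_pA_{p,0}=R$ and $\bigoplus_qA_{0,q}=\bar R$. After
multiplication by a constant, the bracket is given in unitary coordinates by
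\[
\{f,g\}=\sum_k\Big(\frac{\partial f}{\partial z_k}\frac{\partial g}{\partial\bar z_k}
-\frac{\partial f}{\partial\bar z_k}\frac{\partial g}{\partial z_k}\Big).
\]
It has bidegree $(-1,-1)$. Let $h\in A_{1,1}$ be the function $|v|^2$. Then
\begin{equation}
\label{eq:Euler}
\{f,h\}=(p-q)f\quad\text{for }f\in A_{p,q}.
\end{equation}
For holomorphic functions $f$ and $g$ on an open subset of $V$, we have
$\{f,\bar g\}=\langle df,dg\rangle$.

We end this section by extracting algebraic information from a diffeomorphism.

\begin{lemma}
\label{lem:Completion}
If condition {\rm (i)} of Theorem \ref{thrm:Main} holds, then the completion of
$A$ at the vertex is isomorphic to $\C[[E]]^H$ for some complex module $E$ of a
finite group $H$, and $A$ is normal.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the algebra of germs of smooth functions at the origin of
$M_0$. Let $\fm\subset\mathcal C$ and $\fn\subset\R[M_0]$ be the ideals of the
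origin. If a smooth function vanishes on the cone $M$ near $0$, so does each
homogeneous term of its Taylor series. Taylor expansion therefore defines the
second map in
\[
\R[M_0]/\fn^k\longrightarrow\mathcal C/\fm^k\longrightarrow\R[M_0]/\fn^k,
\]
and the composition is the identity. The first map is onto by Schwarz's theorem
and Taylor's formula. Hence $\varprojlim\mathcal C/\fm^k$ is the completion of
$\R[M_0]$.

A linear orbifold is, near any point, of the form $W/H$ with that point as
origin, and the same argument applies to $W/H$. This gives the isomorphism, with
$E=W\otimes\C$. As $\C[[E]]^H$ is normal, $X$ is normal at the vertex. The
non-normal locus is closed and stable under scaling, so it is empty.
\end{proof}

\section{Symplectic quotients associated to polar actions}
\label{sec:Polar}

In this section we express polarity in terms of $M$ and compute the
normalization of $A$ for a polar module.

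\begin{definition}[\cite{DK}]
The module $V$ is \emph{polar} if there is a vector $v$ with closed $G$-orbit
such that $\fc_v=\{x\in V:\fg x\subset\fg v\}$ has dimension $r$.
\end{definition}

\begin{lemma}
\label{lem:Criterion}
The module $V$ is polar if and only if $M$ contains a complex linear subspace
$\fc$ of dimension $r$. For such a subspace, $M=K\fc$, and $\fc=E_v=\fc_v$ for
every principal $v\in\fc$.
\end{lemma}

\begin{proof}
Let $v\in M$ and $x\in\fc_v$. Then $\fg x\subset\fg v$ is orthogonal to $v$.
Taking adjoints, $x$ is orthogonal to $\fg v$, and hence to $\fg x$. Thus
$\fc_v\subset M$. Every closed orbit meets $M$, so this proves one implication.
Note also that a complex subspace of $M$ meets the null cone only in $0$. The
restriction of $\pi$ to it is therefore finite, and its dimension is at most
$r$.

Conversely, let $\fc\subset M$ have dimension $r$. Then $\pi(\fc)=Z$, so
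$M=K\fc$. By polarization,
\begin{equation}
\label{eq:Orth}
\langle\xi x,y\rangle=0\qquad(\xi\in\fg,\ x,y\in\fc).
\end{equation}
Let $v\in\fc$ be principal. By \eqref{eq:Orth}, $\fc\subset S_v$, and the
$U_v$-component of any $x\in\fc$ is a zero of the moment map of $(U_v,K_v)$.
Since $U_v\git G_v$ is a point, this component vanishes. So $\fc=E_v$.

Fix $x\in\fc$. It remains to show that $\fg x\subset\fg v$. Put
$\fq=\fg/\fg_v$. As $V=\fc\oplus\fg v\oplus U_v$, we can use \eqref{eq:Orth} to
write
\begin{equation}
\label{eq:T}
\xi x=(T_x\xi)v+u(\xi)\qquad(\xi\in\fq),
\end{equation}
where $T=T_x\colon\fq\to\fq$ and $u\colon\fq\to U_v$ are $K_v$-equivariant. For
$\xi,\eta\in\fk$ and $y,y'\in\fc$,
\[
\langle\xi y,\eta y'\rangle-\langle\eta y,\xi y'\rangle
=\langle[\xi,\eta]y,y'\rangle=0.
\]
Taking $y=y'=v$, we see that the Hermitian form $\langle\xi v,\eta v\rangle$ is
real on $\fk/\fk_v$. Use an orthonormal basis of this real space to write maps
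as matrices; $K_v$ then acts on $\fq$ by real orthogonal matrices. The choice
$(y,y')=(x,v)$ shows that $T^t=T$. The choice $(x,x)$ shows that $T^*T+u^*u$ is
symmetric. Hence
\begin{equation}
\label{eq:Commutator}
T^*T-TT^*=u^t\bar u-u^*u.
\end{equation}
Each $uT^ju^t$ is an invariant element of $S^2U_v$. It vanishes, since $U_v$,
and hence its dual, has no nonconstant invariants. Thus
$\sum_{j\geq0}\operatorname{im}(T^ju^t)$ is a $T$-stable subspace of $\ker u$.
Let $\Pi$ be the orthogonal projection onto it. Multiplying
\eqref{eq:Commutator} by $\Pi$ and taking traces gives, in the Hilbert--Schmidt
norm,
\[
\|u\|^2=\|T\Pi\|^2-\|\Pi T\|^2=\|\Pi T\Pi\|^2-\|\Pi T\|^2\leq0.
\]
So $u=0$ and $\fc\subset\fc_v$. Equality holds because $\dim\fc_v\leq r$.
\end{proof}

From now on, a \emph{Cartan subspace} means a subspace $\fc\subset M$ as in the
lemma. Its \emph{Weyl group} is $\Gamma=N_K(\fc)/Z_K(\fc)$. If $K$ is connected,
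$\Gamma$ is generated by complex reflections \cite[Section 2]{DK}. Put
\[
B=\R[\fc]^\Gamma\otimes_\R\C=\C[\fc\oplus\fc^*]^\Gamma.
\]
The next result is essentially contained in \cite[Section 2]{DK} and
\cite[Section 3]{BLLT}. We include the short proof.

\begin{proposition}
\label{prop:Normalization}
Let $V$ be polar. Then $\Gamma$ is finite and $R\simeq\C[\fc]^\Gamma$.
Restriction to $\fc$ identifies $A$ with a graded Poisson subalgebra of $B$, and
$B$ is the normalization of $A$. If $A=B$, then $\fc/\Gamma\to M_0$ is a graded
regular symplectomorphism.
\end{proposition}

\begin{proof}
The orbits of $\Gamma$ lie in fibers of the finite map $\pi|_\fc$, so $\Gamma$
is finite. If $v$ and $kv$ are principal points of $\fc$, with $k\in K$, then
$k\fc=E_{kv}=\fc$. Hence $\fc/\Gamma\to Z$ is finite and birational. It is an
isomorphism because $Z$ is normal, and so $\fc/\Gamma\to M_0$ is a
homeomorphism.

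Restriction is injective since $M=K\fc$. At a principal $v\in\fc$, the
Hamiltonian vector field of a real invariant function is fixed by $K_v$ and
symplectically orthogonal to $\fk v$. It therefore lies in $\fk v\oplus\fc$, and
$\fk v$ is the kernel of the symplectic form on this space. So restriction
preserves brackets at principal points, and everywhere by continuity.

The algebra $A$ contains $\C[\fc\oplus\fc^*]^{\Gamma\times\Gamma}$, which is
generated by $R$ and $\bar R$. Hence $B$ is finite over $A$. The stabilizer of
$h$ in $\Gamma\times\Gamma$ is the diagonal, so by Galois theory $A$ and $B$
have the same field of fractions. Finally, if $A=B$, then
$\mathcal C^\infty(M_0)\to\mathcal C^\infty(\fc)^\Gamma$ is onto by Schwarz's
theorem.
\end{proof}

\begin{remark}
\label{rem:Reductions}
Replacing $K$ by $K^0$ changes neither $M$ nor $r$, so it does not affect
polarity. The algebra $A$ for $K$ is the algebra of $K/K^0$-invariants in the
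one for $K^0$, so it is normal whenever the latter is. Replacing $V$ by the span
of $M$ changes none of $M$, $r$ and $A$.
\end{remark}

\section{Symplectic quotients with quotient singularities}
\label{sec:Converse}

In this section we prove Theorems \ref{thrm:Polar} and \ref{thrm:Main}. The idea
is that near a quotient singularity the bigrading forces $h$ to be a sum of
exactly $r$ squared moduli of holomorphic functions. The first lemma shows that
this can happen only for polar modules. It is a form of the familiar fact that
K\"ahler reduction increases holomorphic sectional curvature, which we prove by
comparing Taylor coefficients of K\"ahler potentials, as in Calabi's work
\cite{Calabi}.

\begin{lemma}
\label{lem:Rigidity}
Let $x_1,\dots,x_r$ be holomorphic functions on an open set
$\Omega\subset Z_\pr$, regarded also as functions on $\pi^{-1}(\Omega)$. Suppose
that $h=\sum_i|x_i|^2$ on $M\cap\pi^{-1}(\Omega)$, and that $dx_1,\dots,dx_r$
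are orthonormal at some $v\in M\cap\pi^{-1}(\Omega)$. Then $V$ is polar.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Criterion}, it is enough to show that $E_v\subset M$. Write
$x=(x_1,\dots,x_r)$. Since $dx_v$ vanishes on $E_v^\perp$, it is an isometry on
$E_v$. The points of $M$ are shortest in their fibers, so
\begin{equation}
\label{eq:KN}
|x(w)|^2\leq|gw|^2\qquad(w\in\pi^{-1}(\Omega),\ g\in G).
\end{equation}

Let $e\in E_v$ and $\xi\in i\fk$, and put $m=\langle\xi e,e\rangle\in\R$. For
$w=v+te$ with $t\in\C$, we have $\langle\xi w,w\rangle=m|t|^2$, because $v\in M$
and $e\perp\fg v$. By Taylor's formula there is a constant $C>0$ with
\[
|\exp(s\xi)w|^2\leq|w|^2+2sm|t|^2+Cs^2\qquad(s\in[-1,1],\ |t|\leq1).
\]
Take $s=-m|t|^2/C$. For small $t$, \eqref{eq:KN} gives
\[
|x(v+te)|^2\leq|v+te|^2-m^2|t|^4/C.
\]
Now average over a small circle $|t|=\rho$. The right side has mean
$|v|^2+\rho^2|e|^2-m^2\rho^4/C$. Since $x(v+te)$ is holomorphic in $t$,
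Parseval's formula shows that the left side has mean at least
\[
|x(v)|^2+\rho^2|dx_v(e)|^2=|v|^2+\rho^2|e|^2.
\]
Hence $m=0$, and $e\in M$.
\end{proof}

Let $\tilde A$ be the normalization of $A$. It inherits the bigrading, and
integrality shows that its bidegrees lie in $\N^2$ and that $\tilde A_{0,0}=\C$.
The Poisson bracket extends to $\tilde A$ by a theorem of Kaledin
\cite{Kaledin}. The following linearization uses standard arguments.

\begin{lemma}
\label{lem:Cover}
Suppose that the completion of $\tilde A$ at the vertex is isomorphic to
$\C[[E]]^H$ with $H$ finite. Then $A$ is contained in a polynomial algebra
$P=\C[w_1,\dots,w_{2r}]$, finite over $A$, such that:
\begin{enumerate}[\rm (1)]
\item the bigrading extends to $P$, with each $w_j$ homogeneous of a nonzero
bidegree in $\Q_{\geq0}^2$;
\item the bracket extends to a skew-symmetric biderivation of $P$ of bidegree
$(-1,-1)$.
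\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cO=\C[[E]]$, with maximal ideal $\fm$, and identify $\cO^H$ with
$\prod\tilde A_{p,q}$. Choose $H$ of least possible order. By the theorem of
Chevalley, Shephard and Todd, we could otherwise divide by the subgroup
generated by reflections, so $H$ acts freely on $E$ outside codimension $2$.
Then $\cO^H\subset\cO$ is \'etale at all primes of height one. As $\cO$ is
normal, every derivation $\cO^H\to\cO$ extends uniquely to a derivation of
$\cO$.

Let $D_1$ and $D_2$ be the derivations of $\cO^H$ that multiply
$\tilde A_{p,q}$ by $p$ and $q$. Extend them to $\cO$, and extend the bracket
one argument at a time. By uniqueness, the $D_i$ commute with each other and
with $H$, the bracket is skew-symmetric, and
\begin{equation}
\label{eq:Degree}
D_i\{f,g\}=\{D_if,g\}+\{f,D_ig\}-\{f,g\}.
\end{equation}

The $D_i$ preserve the ideal of $\cO$ generated by the maximal ideal of $\cO^H$.
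In characteristic zero they therefore preserve its radical $\fm$, and so they
act on each $\cO/\fm^k$. The semisimple parts of these actions are derivations
compatible with varying $k$, and they define derivations of $\cO$. These agree
with the $D_i$ on $\cO^H$, because the image of $\cO^H$ in $\cO/\fm^k$ is
spanned by eigenvectors. By uniqueness, the $D_i$ are semisimple on every
$\cO/\fm^k$. Lifting step by step, we find an $H$-stable complement of $\fm^2$
in $\fm$ with a basis $w_1,\dots,w_{2r}$ of joint eigenvectors. Let $(a_j,b_j)$
be the eigenvalues of $w_j$.

The product $\prod_{\eta\in H}\eta w_j$ is a nonzero nonunit of $\cO^H$ with
eigenvalues $|H|(a_j,b_j)$. Hence $(a_j,b_j)$ is a nonzero element of
$\Q_{\geq0}^2$. It follows that every joint eigenvector in $\cO$ lies in
$P=\C[w_1,\dots,w_{2r}]$. Thus $\tilde A=P^H$, and $\{w_i,w_j\}\in P$ by
\eqref{eq:Degree}.
\end{proof}

\begin{lemma}
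\label{lem:Darboux}
An algebra $P$ as in Lemma \ref{lem:Cover} has generators $x_1,\dots,x_r$ of
bidegree $(1,0)$ and $y_1,\dots,y_r$ of bidegree $(0,1)$ such that
\begin{equation}
\label{eq:Darboux}
h=\sum_ix_iy_i,\qquad\{x_i,y_j\}=\delta_{ij}.
\end{equation}
The $x_i$ are integral over $R$, and the $y_j$ are integral over $\bar R$.
\end{lemma}

\begin{proof}
The part of $P$ of second degree $0$ is the polynomial algebra on the variables
of second degree $0$. All degrees are nonnegative, so it is a finite extension
of the corresponding part $R$ of $A$. There are therefore exactly $r$ such
variables. Call them $x_1,\dots,x_r$, with bidegrees $(a_i,0)$. In the same way,
there are exactly $r$ variables $y_1,\dots,y_r$ of bidegrees $(0,b_j)$, and they
are integral over $\bar R$. No variable has bidegree $(0,0)$, so we have listed
all $2r$ variables.

For degree reasons, $\{x_i,x_j\}=\{y_i,y_j\}=0$. A derivation of $P$ is
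determined by its restriction to $A$, so \eqref{eq:Euler} holds in $P$. In
particular, $\{x_i,h\}=a_ix_i\neq0$. Hence $\{x_i,y_j\}\neq0$ for some $j$. This
element has first degree $a_i-1$, so $a_i\geq1$. Similarly, all $b_j\geq1$.

Since $h$ has bidegree $(1,1)$, it follows that
\[
h=\sum_j\ell_jy_j,\qquad\ell_j=\sum_kc_{kj}x_k,
\]
where $c_{kj}\in\C$ vanishes unless $a_k=b_j=1$. Now
\begin{equation}
\label{eq:Ideal}
a_ix_i=\{x_i,h\}=\sum_j\ell_j\{x_i,y_j\}.
\end{equation}
Comparing linear terms, we see that each $x_i$ is a linear combination of the
$\ell_j$. So $(c_{kj})$ is invertible, and all $a_k$ and $b_j$ equal $1$. Take
the $\ell_j$ as the new variables $x_j$. The brackets $\{x_i,y_j\}$ have
bidegree $(0,0)$, so they are constants, and \eqref{eq:Ideal} shows that they
equal $\delta_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Polar}]
Let $V$ be polar. Then (ii) holds by Proposition \ref{prop:Normalization}. Since
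$\fc=E_v$ at each principal $v\in\fc$, the map $\fc\cap M_\pr\to Z_\pr$ is a
surjective local isometry. So the reduced metric is flat, and (iii) holds.

Assume (ii), and take $P$ and the $x_i$, $y_j$ from Lemmas \ref{lem:Cover} and
\ref{lem:Darboux}. The finite map $\Spec P\to X$ is an unramified covering over
a smooth Zariski open dense subset of $X$. This subset meets the Zariski dense
set $Z_\pr\subset M_0\subset X$. Hence the inclusion of some connected open set
$\Omega\subset Z_\pr$ into $X$ has a real analytic lift to $\Spec P$. The lift
gives a homomorphism from $P$ to the complex-valued real analytic functions on
$\Omega$. It is injective on $A$, and hence on the integral extension $P$, which
is a domain. We regard the elements of $P$ as functions in this way.

Let $f_i=\sum_kf_{ik}T^k\in R[T]$ and $g_j=\sum_lg_{jl}T^l\in\bar R[T]$ be monic
of least degree with $f_i(x_i)=g_j(y_j)=0$. Then $f_i'(x_i)$ and $g_j'(y_j)$ are
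nonzero, and after shrinking $\Omega$ they vanish nowhere. By the implicit
function theorem, the $x_i$ are holomorphic and the $y_j$ are antiholomorphic.
The identity
\[
f_i'(x_i)\,g_j'(y_j)\,\{x_i,y_j\}=\sum_{k,l}x_i^ky_j^l\,\{f_{ik},g_{jl}\}
\]
holds for the bracket of $P$. It also holds for the bracket of $V$, applied to
the pullbacks of $x_i$ and $y_j$ to $\pi^{-1}(\Omega)$. The right sides agree on
$M$. So \eqref{eq:Darboux} holds on $M\cap\pi^{-1}(\Omega)$ for the bracket of
$V$.

As $h$ is real, $\sum x_iy_i=\sum\bar y_i\bar x_i$ on $\Omega$. The product map
from the tensor product of the holomorphic and the antiholomorphic functions on
$\Omega$ is injective, as one sees from power series. The $x_i$ are linearly
independent, and so are the $y_i$. Hence $y_j=\sum_kd_{jk}\bar x_k$ with
constants $d_{jk}$. By \eqref{eq:Darboux},
\[
\sum_kd_{jk}\langle dx_i,dx_k\rangle=\delta_{ij}
\quad\text{on }M\cap\pi^{-1}(\Omega).
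\]
So the Gram matrix of the $dx_i$ is constant and invertible on this set. A
linear change of the $x_i$, together with the contragredient change of the
$y_j$, preserves \eqref{eq:Darboux} and makes the Gram matrix the identity. Then
$y_j=\bar x_j$, and Lemma \ref{lem:Rigidity} gives (i).

Finally, assume (iii). Scaling by $t>0$ multiplies the sectional curvature by
$t^{-2}$, so the reduced metric is flat. Let $\epsilon$ be the vector field on
$Z_\pr$ that generates scaling. Its horizontal lift at $v$ is $v\in E_v$. Hence
$|\epsilon|^2=h$, and $\epsilon$ is the gradient of $h/2$. Its flow multiplies
the metric by $e^{2t}$, so $\nabla\epsilon$ is the identity. In local unitary
coordinates $x_1,\dots,x_r$ for the flat K\"ahler metric, $\epsilon$ is thus the
position vector, after a translation. Then $h=\sum|x_i|^2$, and Lemma
\ref{lem:Rigidity} again gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Main}]
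If (i) holds, then by Lemma \ref{lem:Completion} the algebra $A$ is normal and
has a quotient singularity at the vertex. So $V$ is polar by Theorem
\ref{thrm:Polar}. If (iii) holds, Proposition \ref{prop:Normalization} gives
(ii) with the orbifold $\fc/\Gamma$. Clearly (ii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2Principal}]
By Theorem \ref{thrm:Main}, $V$ is polar. The Weyl group $\Gamma^0\subset\Gamma$
of $K^0$ is generated by reflections, so
$\C[V]^{G^0}\simeq\C[\fc]^{\Gamma^0}$ is a polynomial algebra.

Suppose that $\Gamma^0$ contains a reflection, with hyperplane $\ker\alpha$. No
point of $\ker\alpha$ is principal, because the isotropy group of a principal
$v\in\fc$ fixes $\fc=E_v$ pointwise. The element of $R$ that restricts to
$\prod_{\gamma\in\Gamma}\gamma\alpha$ therefore defines a hypersurface disjoint
from $\pi^{-1}(Z_\pr)$. So if $V$ is $2$-principal, then $\Gamma^0$ is trivial.
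In that case $\C[V]^{G^0}$ is generated by linear forms, and $M=V^{K^0}$. If $V$
is also stable, then $GM=V^{K^0}$ is dense in $V$.
\end{proof}

\begin{remark}
Theorem \ref{thrm:Main} fails if the map is only required to be smooth in one
direction. Let the circle act on $\C^3$ with weights $(-3,2,2)$. The map
$w\mapsto(\sqrt{2/3}\,|w|,w)$ induces a stratum-preserving homeomorphism
$\C^2/\Z_3\to M_0$ that is symplectic on the strata. An invariant monomial has
even total degree in $z_0$ and $\bar z_0$, so it pulls back to a polynomial. The
homeomorphism is therefore smooth and Poisson. Yet the module is not polar, by
Proposition \ref{prop:Torus} below. In particular, the topology of the strata,
on which \cite[Theorem 1.1]{HSS} is based, cannot detect polarity.
\end{remark}

\section{Tori, $1$-large modules and cotangent lifts}
\label{sec:Normal}

In this section and the next we prove Theorem \ref{thrm:Normal}. By Theorem
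\ref{thrm:Main}, we must show in each case that $A=B$ when $V$ is polar. By
Remark \ref{rem:Reductions}, we may and do assume that $K$ is connected.

Case (a) is well known \cite[Section 3]{BLLT}. If $r=0$, then $M_0$ is a point.
If $r=1$, any complex line in $M$ is a Cartan subspace, and $\Gamma$ is cyclic,
say of order $m$. Then $B$ is generated by $z^m\in R$, $\bar z^m\in\bar R$ and
$z\bar z=h$.

\begin{proposition}
\label{prop:Torus}
Let $K$ be a torus acting faithfully on $V$, and suppose that $M$ spans $V$.
Then $V$ is polar if and only if $(V,K)$ is a product of modules $(V_i,K_i)$
with $\dim V_i\git(K_i)_\C=1$. In that case $A$ is normal.
\end{proposition}

\begin{proof}
Such a product is polar, and $A=B$ by case (a). Conversely, let $V$ be polar.
Diagonalize the action. The moment map is linear in the $|z_k|^2$, and no
coordinate vanishes identically on $M$. So $M$ contains a point with all
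coordinates nonzero, and by density it contains a principal such point $v$. By
Lemma \ref{lem:Criterion}, $\fc_v$ has dimension $r$. It consists of the vectors
$tv$, where $t$ is a diagonal matrix with $t\fg\subset\fg$. These matrices form
a unital algebra of dimension $r$. Its minimal idempotents give compatible
decompositions $V=\bigoplus_{i=1}^rV_i$ and $\fg=\bigoplus_{i=1}^r\fg_i$, and so
a decomposition $K=\prod K_i$. Each $V_i$ contains a nonzero point of $M$, so
its quotient has positive dimension. These $r$ dimensions add up to $r$.
\end{proof}

This proves case (b). For case (c), we use the following result
\cite[Theorem 1.2]{BLLT}. Let $N\subset V\oplus V^*$ be the zero fiber of the
complex moment map. \emph{If $V$ is polar, visible and stable, with finite
generic isotropy groups, then restriction is an isomorphism $\C[N]^G\to B$.} In
particular, $A=B$ for such modules. It therefore suffices to prove the next
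proposition. Its dimension count is modeled on the null cone estimates of
\cite{HSS20}.

\begin{proposition}
\label{prop:Large}
A $1$-large polar module is visible.
\end{proposition}

\begin{proof}
As $V$ is $1$-large, $N\git G=X$ by \cite[Corollaries 4.2 and 4.3]{HS}. Let
$\fc^\vee\subset V^*$ correspond to $\fc$ under the Hermitian form. By
Proposition \ref{prop:Normalization}, $\fc\oplus\fc^\vee$ maps onto $N\git G$.

Let $m=(x,y)\in N$ with $x$ in the null cone $\mathcal N$ of $V$. Then $m$ has
the same invariants as some $(0,c)$ with $c\in\fc^\vee$, and the orbit of
$(0,c)$ is closed. Fix a maximal torus of $G$. By the Hilbert--Mumford criterion
\cite[Section 6]{PV}, there are $g\in G$ and a one-parameter subgroup $\lambda$
of this torus with $\lim_{t\to0}\lambda(t)gm\in0\oplus V^*$. So $gm$ lies in the
sum of $\lambda$-weight spaces $\Lambda=V_{>0}\oplus(V^*)_{\geq0}$. This
subspace is Lagrangian, and only finitely many such subspaces occur.

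Let $S$ be a smooth subvariety of $N\cap\Lambda$. The symplectic form vanishes
on $S$. Because the moment map vanishes on $GS$, the form also vanishes on every
pair of tangent vectors to $GS$ of which one is tangent to an orbit. So its
pullback to $G\times S$ is zero, and $\dim GS\leq\dim V$. We conclude that
\[
\dim\big(N\cap(\mathcal N\times V^*)\big)\leq\dim V.
\]
Let $\mathcal N_d$ be the union of the orbits of dimension $d$ in $\mathcal N$.
The fiber of $N\to V$ over $x$ is the annihilator of $\fg x$, so the part of $N$
over $\mathcal N_d$ has dimension $\dim\mathcal N_d+\dim V-d$. Hence
$\dim\mathcal N_d\leq d$, and $\mathcal N_d$ is a finite union of orbits.
\end{proof}

A real orthogonal $K$-module $U$ is \emph{polar} if some subspace $\Sigma$ meets
every orbit and does so orthogonally. \emph{In that case, the restriction
$\R[U\oplus U]^K\to\R[\Sigma\oplus\Sigma]^{N_K(\Sigma)}$ is surjective.} This
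was proved by Joseph \cite{Joseph} for adjoint modules and by Tevelev
\cite{Tevelev} for symmetric spaces. The general case follows from Dadok's
classification \cite{Dadok}; see \cite[Corollary 2.1]{Mendes}.

\begin{proposition}
\label{prop:Real}
Let $V=U\otimes_\R\C$. Then $V$ is polar if and only if $U$ is polar, and in
that case $A$ is normal.
\end{proposition}

\begin{proof}
Any two invariant Hermitian forms differ by a module automorphism, so we may use
the form induced from $U$. Then $U\subset M$. As $U$ is Zariski dense in $V$, it
contains a principal point $v$. We have $S_v=\Sigma\otimes\C$, where $\Sigma$ is
the orthogonal complement of $\fk v$ in $U$. Thus $U_v$ carries a nondegenerate
invariant quadratic form, which forces $U_v=0$ and $E_v=\Sigma\otimes\C$. By
Lemma \ref{lem:Criterion}, $V$ is polar if and only if $E_v\subset M$, that is,
if and only if $\fk\Sigma\perp\Sigma$. Since the normal space of an orbit meets
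every orbit, this says that $U$ is polar. As real modules, $V=U\oplus U$ and
$\fc=\Sigma\oplus\Sigma$. The theorem just quoted gives $A=B$.
\end{proof}

This proves case (d).

\begin{proof}[Proof of Corollary \ref{cor:Cotangent}]
The symplectic slice at the zero covector over $q\in Q$ is the complexification
of the slice representation at $q$. By Corollary \ref{cor:Manifold}, Remark
\ref{rem:Reductions} and Proposition \ref{prop:Real}, the reduced space is an
orbifold near the image of the zero section if and only if all slice
representations of $Q$ are polar. By \cite[Theorem 1.1]{LT}, this holds if and
only if $Q/K$ is a Riemannian orbifold. Scaling the fibers of $T^*Q$ induces
diffeomorphisms of the reduced space, and these move any point into any given
neighborhood of the image of the zero section. So the reduced space is then
locally diffeomorphic to an orbifold everywhere, and Corollary
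\ref{cor:Manifold} supplies symplectic charts.
\end{proof}

\begin{remark}
The preprint \cite{Katz} asserts a restriction theorem for several copies of an
arbitrary polar module. We do not use it. Its proof takes restriction to be
injective on the algebra generated by polarizations, and this fails for two
copies of $\mathfrak{sl}_2$.
\end{remark}

\section{Symplectic quotients by simple groups}
\label{sec:Simple}

In this section we prove case (e) of Theorem \ref{thrm:Normal}. We first reduce
to irreducible Weyl groups, using the root decomposition of
\cite[Theorem 2.12]{DK}, which we rederive. The group $K$ is still connected.

\begin{lemma}
\label{lem:Split}
Let $V$ be polar, and let $\fc=\fc_1\oplus\fc_2$ be an orthogonal
$\Gamma$-stable decomposition. Let $V_i$ be the span of $K\fc_i$. Then
$V_1\perp V_2$, and $V_i$ is polar with Cartan subspace $\fc_i$. If $A=B$ holds
for $V_1$ and $V_2$, it holds for $V$.
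\end{lemma}

\begin{proof}
Fix a principal $v\in\fc$. The matrices $T_x$ of \eqref{eq:T} depend complex
linearly on $x\in\fc$, and they are normal by \eqref{eq:Commutator}.
Polarization gives $[T_x^*,T_y]=0$, so they are simultaneously diagonalizable.
Write $\fq=\bigoplus\fq_\alpha$ with $\alpha\in\fc^*$ and $\alpha(v)=1$. Then
\[
\fg_x/\fg_v=\bigoplus_{\alpha(x)=0}\fq_\alpha\qquad(x\in\fc).
\]

Let $\alpha$ occur in $\fq$, and let $x\in\ker\alpha$. Then $x$ is not
principal. By Lemma \ref{lem:Criterion}, $\fc$ is a Cartan subspace of
$(S_x,K_x)$, and its Weyl group is a subgroup of $\Gamma_x$. This subgroup is
nontrivial, since otherwise $\C[S_x]^{G_x}$ would be generated by linear forms.
Hence $\ker\alpha$ is the hyperplane of a reflection in $\Gamma$, and so it
contains $\fc_1$ or $\fc_2$.

For $x\in\fc_1$ and $y\in\fc_2$, it follows that $\fk=\fk_x+\fk_y$. The compact
set $K_yK_x$ is then open, so it equals $K$. Thus $\langle kx,y\rangle=0$ for
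all $k\in K$, and $V_1\perp V_2$. Consequently $M\cap V_i=K\fc_i$, and $\fc_i$
is a Cartan subspace of $V_i$.

Being generated by reflections, $\Gamma$ is a product $\Gamma_1\times\Gamma_2$
with $\Gamma_i\subset\GL(\fc_i)$. The Weyl group of $V_i$ contains $\Gamma_i$
and has the same orbits, so it equals $\Gamma_i$. Hence $B$ is the tensor
product of the algebras $B$ of $V_1$ and $V_2$. Invariants of $V_i$ extend to
$V$ by orthogonal projection, and the last claim follows.
\end{proof}

One module is not covered by Section \ref{sec:Normal} and has to be treated
directly. We take from \cite{KPV} the fact that its quotient has dimension $2$.

\begin{lemma}
\label{lem:Spin}
The spin module of $\Spin_{13}$ is polar, and $A=B$.
\end{lemma}

\begin{proof}
Realize $V$ as the exterior algebra of $\C^6$, with the natural action of
$\SU_6\subset\Spin_{12}\subset\Spin_{13}$. Let $\fc$ be spanned by
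$1+e_{123456}$ and $e_{123}+e_{456}$, with corresponding unitary coordinates
$z_1,z_2$. The weights involved are $\pm\lambda$ and $\pm\lambda'$, where
\[
\lambda=\tfrac12(1,1,1,1,1,1),\qquad\lambda'=\tfrac12(1,1,1,-1,-1,-1).
\]
No difference of two of these weights is a root, so $\fc\subset M$. Thus $\fc$
is a Cartan subspace.

Choose $c$ with $c^3=i$. The element of $\SU_6$ given by $e_j\mapsto ce_{j+3}$
and $e_{j+3}\mapsto ce_j$, for $j\leq3$, acts on $\fc$ as
$(z_1,z_2)\mapsto(z_1,iz_2)$. The Weyl group of $\Spin_{13}$ contains an element
exchanging $\lambda$ and $\lambda'$. These weights are independent, so a
suitable lift of this element preserves $\fc$ and exchanges its axes. Hence
$|\Gamma|\geq32$.

The module $V$ has an invariant complex symplectic form $(\,,)$. For $v\in\fc$,
the functional $\xi\mapsto(\xi v,v)$ vanishes on the root spaces and equals
$c_1z_1^2\lambda+c_2z_2^2\lambda'$ on the Cartan subalgebra, with $c_1c_2\neq0$.
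As $\lambda\perp\lambda'$, its square under the Killing form is a
$\Gamma$-invariant $c_1'z_1^4+c_2'z_2^4$ with $c_1'c_2'\neq0$. The stabilizer of
this quartic in $\GL_2$ has order $32$. So, after multiplying $z_2$ by a phase,
$\Gamma$ is the group of monomial matrices whose nonzero entries are fourth
roots of unity. The algebra $B$ is then generated by
\[
p_{a,b}=z_1^a\bar z_1^b+z_2^a\bar z_2^b,\qquad a\equiv b\pmod 4.
\]

The algebra $A$ contains $p_{4k,0}$, $p_{0,4k}$ and $p_{1,1}=h$. Let
$\gamma_1,\dots,\gamma_{13}$ be the Hermitian Clifford generators. The first
twelve change the exterior degree by one, and $\gamma_{13}$ is the parity
operator up to sign. So the invariant $\sum_j\langle\gamma_jv,v\rangle^2$
restricts to $(|z_1|^2-|z_2|^2)^2=2p_{2,2}-h^2$, and $p_{2,2}\in A$. The
relations
\[
\{p_{a,b},p_{2,2}\}=2(a-b)p_{a+1,b+1},\qquad
\{p_{k+4,k},p_{0,4}\}=4(k+4)p_{k+3,k+3}
\]
now show that $A$ contains all the generators.
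\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Normal}{\rm (e)}]
Let $V$ be polar, and take $K$ simply connected. We argue by induction on
$\dim V$. By Remark \ref{rem:Reductions}, Lemma \ref{lem:Split} and cases (a)
and (d), we may assume that $M$ spans $V$, that $\Gamma$ acts irreducibly on
$\fc$, that $r\geq2$, and that $V$ is not the complexification of a real module.

Suppose that $V$ is irreducible. Since $R$ is a polynomial algebra, $V$ occurs
in the list of Kac, Popov and Vinberg \cite{KPV}; see also the tables in
\cite{PV}. Up to duality, the entries with $r\geq2$ that are not orthogonal are
\[
(S^3\C^3,\SL_3),\qquad(\Lambda^3\C^9,\SL_9),\qquad(\C^{64},\Spin_{13}).
\]
The first two are $\theta$-representations, so they are visible, and they are
stable with finite generic isotropy groups \cite{PV}. Hence $A=B$ by
\cite[Theorem 1.2]{BLLT}. The third is covered by Lemma \ref{lem:Spin}.

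Now let $V=V_1\oplus\dots\oplus V_s$ be an orthogonal sum of $s\geq2$
irreducible modules. We derive a contradiction from two observations.
\begin{enumerate}[(1)]
\item \emph{No proper submodule $V'$ has a nonconstant invariant.} Otherwise
$M\cap V'\neq0$, so $\fc\cap V'$ is nonzero and $\Gamma$-stable. Then
$\fc\subset V'$ and $V'=V$.
\item \emph{The multidegrees of all multihomogeneous elements of $R$ are
proportional.} Indeed, by Schur's lemma, $|v_i|^2$ restricts on $\fc$ to $c_ih$
for a constant $c_i$. If $f$ has degree $d$, and degree $d_i$ in $V_i$, then
$d_if=\{f,|v_i|^2\}=c_idf$ on $\fc$.
\end{enumerate}

We use the tables of \cite{KPV,Schwarz78}. By (1), each $V_i$ is, up to duality,
one of
\[
(\C^n,\SL_n),\quad(\Lambda^2\C^n,\SL_n)\text{ with $n\geq5$ odd},\quad
(\C^{2n},\Sp_{2n}),\quad(\C^{16},\Spin_{10}).
\]
A module of the form $V'\oplus V'^*$ has a quadratic invariant and is a
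complexification. So by (1), $V$ contains no such submodule. This excludes
$\SL_2$ and $\Sp_{2n}$. The modules
\[
2\C^{16},\qquad n\C^n,\qquad\Lambda^2\C^n\oplus\C^n,\qquad
\Lambda^2\C^n\oplus2(\C^n)^*
\]
have one-dimensional quotients, so by (1), $V$ contains none of them or their
duals. The modules $b\C^n$ with $b<n$, $2\Lambda^2\C^n$ and
$\Lambda^2\C^n\oplus(\C^n)^*$ have no nonconstant invariants, so they differ
from $V$. Hence $G=\SL_n$ with $n=2l+1\geq5$, and up to duality $V$ contains
$3\Lambda^2\C^n$ or $2\Lambda^2\C^n\oplus(\C^n)^*$.

For $\omega\in\Lambda^2\C^n$, regard $\omega^l\in\Lambda^{n-1}\C^n$ as an
element of $(\C^n)^*$. The two modules above have the nonzero invariants
$\omega_1(\omega_2^l,\omega_3^l)$ and $\omega_1(\omega_2^l,\varphi)$,
respectively. As $l\geq2$, exchanging $\omega_1$ and $\omega_2$ gives an
invariant of the same total degree and a different multidegree. This contradicts
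(2).
\end{proof}

\begin{remark}
Every entry in the list of \cite{KPV} is polar. Each one has $r\leq1$, is the
complexification of a real polar module, or is, up to duality, one of the three
irreducible modules displayed in the proof. Hence, for an irreducible module of
a connected simple group, $M_0$ is an orbifold if and only if $\C[V]^G$ is a
polynomial algebra.
\end{remark}

\end{document}
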